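# Semi-wavefronts for arbitrary nonnegative diffusivity: an explicit formula, edge slopes and global attraction

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Consider

$$\rho_t+f(\rho)_x=(D(\rho)\rho_x)_x+g(\rho),\qquad 0\le\rho\le1,\tag{1}$$

where $g\in C[0,1]$, $g>0$ on $[0,1)$ and $g(1)=0$. A semi-wavefront from $1$ is a decreasing wave $\varphi(x-ct)$ with $\varphi(-\infty)=1$ that reaches $0$ at a finite point. We call this point the edge and place it at $\xi=0$. Waves to $1$ are obtained by reflection.

The main theorem of Corli and Malaguti [1] assumes that $f,D\in C^1[0,1]$ and $D>0$ on $(0,1]$. It gives a unique semi-wavefront for each $c\in\mathbb R$, computes the limit of $\varphi'$ at the edge in terms of a threshold $c^*$, and orders the profiles by speed. They also treat infinite $D'(0)$. They point out that Nelson's traffic diffusivity, which is discontinuous and vanishes on an interval, violates their hypotheses.

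The closest other results are the following.

- Gilding and Kersner [2] study continuous waves under weak regularity assumptions, through an integral equation.
- Corli, di Ruvo and Malaguti [3] allow $D(1)=0$. Berti, Corli and Malaguti [4] sharpen the bounds on $c^*$.
- Discontinuous positive diffusivities are treated in [5, 6] for monostable sources, where $g(0)=g(1)=0$.
- Benguria, Depassier and Méndez [7] give a variational formula for the minimal monostable speed, for regular coefficients.
- Discontinuous fronts are studied in [8, 9] for $D\equiv0$, and in [10] for sign-changing $D$.

In this paper $g$ is as above, and we assume only

$$f\in C[0,1],\quad f(0)=0,\qquad 0\le D\in L^1(0,1).\tag{2}$$

Thus $D$ may vanish on any measurable set, and profiles may contain shocks. To my knowledge, the following results are new.

1. Existence, uniqueness and strict ordering hold for every speed under (2). The whole profile is given by a variational formula, with a sharp stability estimate.
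2. We find necessary and sufficient conditions on $D$ for the edge slope to exist, and we compute the slope.
3. The semi-wavefront attracts every solution of the Dirichlet problem for (1) in $x<ct$, uniformly in the initial data. It is therefore unique among all solutions defined for all times. No Lipschitz or monotonicity condition on $g$ is needed.

The profile formula and item 3 are new even under the hypotheses of [1].

## 2. Statements

Write

$$\Phi(k)=f(k)-ck,\qquad q=Dg,\qquad A(k)=\int_0^kD,\qquad B(k)=\int_0^k\sqrt D.$$

**Definition 1.** A *profile* of speed $c$ is a measurable $\varphi:(-\infty,0)\to[0,1]$ with the following properties.

- The flux $j=\Phi(\varphi)-A(\varphi)'$ satisfies $j'=g(\varphi)$ in distributions. Hence $j$ and $A(\varphi)$ have representatives that are Lipschitz on bounded intervals.
- $A(\varphi)(0^-)=0$.
- For all $k\in[0,1)$ and $0\le\psi\in C_c^\infty(\mathbb R)$,

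$$\int_{\{\varphi>k\}}\big[(j-\Phi(k))\psi'+g(\varphi)\psi\big]\,d\xi\ge0.\tag{3}$$

Condition (3) is the entropy condition, with the Dirichlet condition in Carrillo's form [11]. We assume neither monotonicity nor a limit at $-\infty$.

Every continuous weak solution with $\varphi(0^-)=0$ satisfies (3). Indeed, $A(\varphi)$ is then $C^1$. A component $(\xi_1,\xi_2)$ of $\{\varphi>k\}$ contributes $[-A(\varphi)'\psi]_{\xi_1}^{\xi_2}\ge0$ to (3). So the waves of [1] are profiles.

Let $\mathcal P_k$ be the set of nonincreasing Lipschitz functions $p$ on $[k,1]$ with $p(k)=1$ and $p(1)=0$. Set $J_c(1)=\Phi(1)$ and, for $k<1$,

$$J_c(k)=\sup_{p\in\mathcal P_k}\int_k^1\Big(\Phi\,|p'|+2\sqrt{q\,p\,|p'|}\Big)ds.\tag{4}$$

**Theorem 1.** Assume (2) and let $c\in\mathbb R$.

**(a)** The function $J_c$ is continuous and nonincreasing. Up to null sets there is exactly one profile $\varphi_c$. It is given by

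$$\varphi_c(\xi)\le k\iff-\xi\le X_c(k),\qquad X_c(k)=\int_0^k\frac{-dJ_c}{g}\quad(0\le k<1).\tag{5}$$

It is positive, tends to $1$ at $-\infty$, and is strictly decreasing where it is below $1$.

**(b)** If $A$ is strictly increasing, then $\varphi_c$ is continuous and $\varphi_c(0^-)=0$. If also $f\in C^1$, then $\varphi_c$ is $C^2$ near each $\xi$ such that $D$ is positive and $C^1$ near $\varphi_c(\xi)$.

**(c)** If $c_1<c_2$, then $X_{c_2}-X_{c_1}$ is nondecreasing, and $\varphi_{c_2}<\varphi_{c_1}$ wherever $\varphi_{c_2}<1$.

**(d)** For two sets of data,

$$\|J-\tilde J\|_\infty\le\|\Phi-\tilde\Phi\|_\infty+\sqrt2\,\big\|\sqrt q-\sqrt{\tilde q}\big\|_{L^2},\tag{6}$$

and the constant $\sqrt2$ is optimal. In each space $L^1(-R,0)$, the profile depends continuously on $(c,f,D,g)\in\mathbb R\times C\times L^1\times C$. In particular, it is the vanishing viscosity limit.

Shocks cannot be avoided. For $f=0$ and $c=0$, Lemma 4 below gives $J(k)=(2\int_k^1q)^{1/2}$. If $D=0$ on $[1/3,2/3]$ and $D=1$ elsewhere, the profile jumps from $2/3$ to $1/3$. By uniqueness, there is no continuous semi-wavefront of this speed.

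The *edge slope* is $\lim_{\xi\to0^-}\varphi_c(\xi)/\xi\in[-\infty,0]$, when this limit exists. Following [7], put

$$c^*=\sup_{p\in\mathcal P_0}\frac{\int_0^1\big(f|p'|+2\sqrt{q\,p\,|p'|}\big)}{\int_0^1p}\in(-\infty,+\infty].\tag{7}$$

**Theorem 2.** Assume (2). Then $J_c(0)>0$ for $c<c^*$, and $J_c(0)=0$ for $c\ge c^*$. If $f$ is differentiable at $0$, then $c^*<\infty$ if and only if $A(k)=O(k^2)$.

**(a)** Let $c<c^*$. The edge slope exists if and only if $d_0=\lim_{k\to0}A(k)/k$ exists in $[0,\infty]$. It then equals $-J_c(0)/d_0$.

**(b)** Let $c\ge c^*$, let $f$ be differentiable at $0$, and put $a=c-f'(0)$. The edge slope exists if and only if $d=\lim_{k\to0}2A(k)/k^2$ exists. In that case $a\ge2\sqrt{d\,g(0)}$, and the slope is

$$-\frac{g(0)}{\kappa_+}\ \text{ if }c>c^*,\qquad-\frac{g(0)}{\kappa_-}\ \text{ if }c=c^*,\qquad\text{where }\kappa_\pm=\frac{a\pm\sqrt{a^2-4d\,g(0)}}2.$$

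**(c)** Let $f\in C^1[0,1]$, and let $D$ be continuous and positive on $(0,1)$. Suppose that $D/\tilde D\to1$ at $0$ for some $\tilde D\in C^1[0,\delta]$. Then $\lim_{\xi\to0^-}\varphi_c'(\xi)$ exists and equals the edge slope. For $c>c^*$, this condition on $D$ is also necessary for the limit to exist.

In (a) and (b), division by zero gives the slope $-\infty$.

Under the hypotheses of [1] we have $d_0=D(0)$, and $d=D'(0)$ when $D(0)=0$. We may also take $\tilde D=D$. So Theorems 1 and 2 contain the main theorem of [1].

Other behaviour occurs outside those hypotheses. Take $f\in C^1$ and $c>c^*$. For $D=k(2+\sin(1/k))$, the edge slope exists but $\varphi_c'$ has no limit. For the Lipschitz diffusivity $D=k(2+\sin\log k)$, there is no edge slope.

**Remark.** Write $c^*(f)$ for (7). Using the same $p$ for $f$ and $-f$, and then $\int p\le1$, gives

$$c^*(f)+c^*(-f)\ge2c^*(0)\ge2\Big(2\int_0^1q\Big)^{1/2}.$$

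This excludes the case $c_1^*=-c_2^*$ left open in [1, §8], in which two semi-wavefronts could have been pasted into a global wave.

For the dynamics, put $u(x,t)=\rho(x+ct,t)$ and $\Omega=(-\infty,0)\times(0,\infty)$. The problem becomes

$$u_t+\Phi(u)_x=A(u)_{xx}+g(u)\ \text{ in }\Omega,\qquad u(0,t)=0.$$

**Definition 2.** A measurable $u:\Omega\to[0,1]$ is an *entropy solution* if the following hold.

- The function $b=B(u)_x$ is square integrable on compact subsets of $(-\infty,0]\times(0,\infty)$, and $B(u)$ has zero trace at $x=0$.
- Let $\Psi(k,x,t)$ be smooth and compactly supported in $[0,1]\times(-\infty,0]\times(0,\infty)$, with $\Psi_k\ge0$, and with $\Psi(0,x,t)=0$ for $x$ near $0$. Then

$$\iint_\Omega\Big\{\int_0^u\big(\Psi_t\,dk+\Psi_x\,d\Phi+\Psi_{xx}D\,dk\big)+g(u)\Psi|_{k=u}-b^2\,\Psi_k|_{k=u}\Big\}\,dx\,dt\ge0.\tag{8}$$

Integrals against $d\Phi$ are Riemann–Stieltjes integrals in $k$. Inequality (8) is the entropy inequality with parabolic dissipation [11, 12], written for entropies that depend on $(x,t)$. Classical solutions satisfy it with equality.

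**Theorem 3.** Assume (2) and let $c\in\mathbb R$. For all $R,\eta>0$ there is $T=T(R,\eta,c,f,D,g)$ such that every entropy solution satisfies

$$\|u(\cdot,t)-\varphi_c\|_{L^1(-R,0)}\le\eta\qquad\text{for a.e. }t>T.$$

Moreover, $\varphi_c$ is an entropy solution, and it is the only one defined for all $t\in\mathbb R$.

## 3. The reduced problem

Let $\Phi\in C[0,\theta]$ and $0\le q\in L^1(0,\theta)$. We seek a continuous nonincreasing $J$ such that $w=J-\Phi$ and the measure $\mu=-dJ$ satisfy

$$w\ge0,\qquad w(\theta)=0,\qquad w\,d\mu=q\,dk.\tag{P}$$

Where $w>0$, this is the first-order equation of [1, 2]. For $q=0$, it is Skorokhod's reflection problem. The multiplier argument below adapts [7].

**Lemma 4.** Problem (P) has exactly one solution. It is given by (4), with $\theta$ in place of $1$, and it satisfies (6).

*Proof. Uniqueness.* Let $J_1,J_2$ be solutions. On a component of $\{J_1>J_2\}$ we have $w_1>w_2\ge0$, so $\mu_1=(w_2/w_1)\mu_2\le\mu_2$. Thus $J_1-J_2$ is positive and nondecreasing there. It vanishes at the right endpoint, a contradiction.

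*Existence.* Let $V$ be the right side of (4), with $V(\theta)=\Phi(\theta)$. Since $\int|p'|=1$ and $\int p|p'|=1/2$, the Cauchy–Schwarz inequality gives (6) for $V$.

Choose smooth $\Phi_n\to\Phi$ uniformly, and smooth $q_n>0$ on $[0,\theta]$ with $\sqrt{q_n}\to\sqrt q$ in $L^2$. Solve backwards

$$w_n'=-\Phi_n'-q_n/w_n,\qquad w_n(\theta)=1/n,\tag{9}$$

and put $J_n=\Phi_n+w_n$. Since $w_n'<0$ whenever $w_n$ is small, the solution stays away from zero and exists on $[0,\theta]$.

For Lipschitz nonincreasing $p\ge0$ with $p(k)=1$, integrating $(pJ_n)'$ gives

$$J_n(k)=p(\theta)J_n(\theta)+\int_k^\theta\Big(\Phi_n|p'|+w_n|p'|+\frac{p\,q_n}{w_n}\Big)ds.$$

The last two terms of the integrand sum to at least $2\sqrt{q_np|p'|}$. Hence $V_n\le J_n$, where $V_n$ is (4) for the data $(\Phi_n,q_n)$.

The pointwise inequality is an equality for $p(s)=\exp(-\int_k^sq_n/w_n^2)$. On $[\theta-\delta,\theta]$, replace this $p$ by a linear function ending at $0$, and let $\delta\to0$. That interval contributes $p(\theta)\Phi_n(\theta)+o(1)$ to (4). Hence $V_n\ge J_n-1/n$.

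By (6), $J_n\to V$ uniformly. So $V$ is continuous and nonincreasing, and $V\ge\Phi$. The measures $-dJ_n$ converge weakly to $-dV$, and the identity $w_n(-dJ_n)=q_n\,dk$ passes to the limit. ∎

## 4. Proof of Theorem 1

**Step 1: every profile is monotone.** Let $\varphi$ be a profile. Its flux $j$ is nondecreasing, and

$$\frac1L\int_{-L}^0j=\frac1L\int_{-L}^0\Phi(\varphi)+O(1/L).$$

The right side is bounded as $L\to\infty$. So $j(-\infty)$ is finite and $g(\varphi)$ is integrable. Each set $\{\varphi\le k\}$ with $k<1$ therefore has finite measure. The same identity now gives $j(-\infty)=\Phi(1)$.

Extend $\varphi$ by $0$ to $\xi>0$, and extend $j$ by $j'=g(\varphi)$. The integrand in (3) has integral zero over $\mathbb R$. Subtracting (3), we find that $N=1_{\{\varphi\le k\}}(j-\Phi(k))$ satisfies

$$N'\ge1_{\{\varphi\le k\}}\,g(\varphi)\quad\text{in }\mathcal D'(\mathbb R).$$

Thus $N$ is essentially nondecreasing. It vanishes on a subset of $(-\infty,0)$ of infinite measure, so $N(-\infty)=0$.

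It follows that $N>0$ to the right of the essential infimum of $\{\varphi\le k\}$. This forces $\varphi\le k$ a.e. there. Hence, up to a null set,

$$\{\varphi\le k\}=(-X(k),\infty),\qquad0\le X(k)<\infty,\qquad\text{and}\quad j(-X(k))\ge\Phi(k).$$

So we may take $\varphi$ nonincreasing. The function $X$ is the distribution function of $\varphi$ on $(-\infty,0)$.

If $\varphi=k<1$ on a subinterval of $(-\infty,0)$, then $j=\Phi(k)$ and $j'=g(k)>0$ there, which is impossible. Therefore $X$ is continuous, $X(0)=0$, and for Borel $h\ge0$,

$$X(\varphi(\xi))=-\xi\ \text{ where }\varphi<1,\qquad\int_{\{\xi<0,\ \varphi<1\}}h(\varphi)\,d\xi=\int_{[0,1)}h\,dX.\tag{10}$$

**Step 2: uniqueness.** Set $J(k)=j(-X(k))$ and $w=J-\Phi\ge0$. By (10), $-dJ=g\,dX$. Since $g(1)=0$, we have $J(1^-)=j(-\infty)=\Phi(1)$.

Where $\xi<0$ and $\varphi<1$, we have $-A(\varphi)'=w(\varphi)$ a.e. The continuous function $A(\varphi)$ is at least $A(k)$ to the left of $-X(k)$, and at most $A(k)$ to the right. So it equals $A(k)$ at that point. Integrating over $(-X(k),0)$ gives $A(k)=\int_0^kw\,dX$. Thus

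$$g\,dX=d\mu,\qquad w\,dX=D\,dk.\tag{11}$$

So $J$ solves (P) with $\theta=1$. Lemma 4 gives $J=J_c$, and (5) follows.

**Step 3: existence.** Take $J=J_c$, and define $X$ and $\varphi$ by (5). Then (10) and (11) hold. Since $g(1)=w(1)=0$, they give

$$J(\varphi(\xi))=J(0)-\int_\xi^0g(\varphi),\qquad A(\varphi(\xi))=\int_\xi^0w(\varphi).$$

Hence $j=J(\varphi)$, $j'=g(\varphi)$ and $A(\varphi)(0^-)=0$. Also $j(-X(k))=J(k)$. The left side of (3) therefore equals $w(k)\psi(-X(k))\ge0$.

The remaining claims in (a) hold because $X$ is finite and continuous on $[0,1)$, with $X(0)=0$.

**Part (b).** If $A$ is strictly increasing, then $\varphi=A^{-1}(A(\varphi))$ is continuous and vanishes at $0^-$. Then $j\in C^1$. The stated regularity follows from $A(\varphi)'=\Phi(\varphi)-j$.

**Part (c).** Use (9) with $\Phi_{i,n}=f_n-c_ik$ and the same $q_n$ for $i=1,2$. Comparison for ordinary differential equations gives $w_{1,n}\ge w_{2,n}$, and hence $-J_{1,n}'\le-J_{2,n}'$. In the limit,

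$$w_{c_1}\ge w_{c_2},\qquad\mu_{c_1}\le\mu_{c_2}.\tag{12}$$

So $X_{c_2}-X_{c_1}$ is nondecreasing.

Suppose $X_{c_1}(k)=X_{c_2}(k)$. Then the two measures agree on $[0,k]$. On that interval $w_{c_1}-w_{c_2}$ is affine with nonzero slope, and $(w_{c_1}-w_{c_2})\,d\mu_{c_2}=0$. Since $\mu_{c_2}$ has no atoms, $X_{c_2}(k)=0$.

For $k=\varphi_{c_2}(\xi)<1$ we have $X_{c_2}(k)=-\xi>0$. Hence $X_{c_1}(k)<-\xi$, which means $\varphi_{c_1}(\xi)>k$.

**Part (d).** Lemma 4 gives (6). Equality holds when $\Phi=\tilde\Phi=0$ and $\tilde q=0$.

If the data converge, then $J_n\to J$ uniformly by (6). For each $k<1$, we have $1/g_n\to1/g$ uniformly on $[0,k]$, so $X_n(k)\to X(k)$. Finally,

$$\|\varphi_n-\varphi\|_{L^1(-R,0)}=\int_0^1\big|\min(X_n,R)-\min(X,R)\big|\,dk\to0.\qquad∎$$

## 5. Proof of Theorem 2

We have $J_c(0)\ge\Phi(0)=0$, and $\int_0^1s|p'|=\int_0^1p$ for $p\in\mathcal P_0$. So (4) shows that $J_c(0)=0$ exactly when $c\ge c^*$.

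Put $Q(k)=\int_0^kq$ and $K(k)=\mu([0,k])$. If $c\ge c^*$ and $f$ is differentiable at $0$, then

$$w+K=ck-f(k)=(a+o(1))k,\qquad Q(k)=\int_0^kw\,dK.\tag{13}$$

Since $w,K\ge0$, it follows that $a\ge0$, $w=O(k)$ and $K=O(k)$. Hence $Q$ and $A$ are $O(k^2)$.

Conversely, put $W=\sqrt{2Q}$. Then $2\sqrt{qp|p'|}\le W|p'|+W'p$, and $\int W'p=\int W|p'|$. So $c^*\le\sup_k(f(k)+2W(k))/k$. This is finite if $A=O(k^2)$ and $f$ is differentiable at $0$.

By (5), the edge slope exists and equals $-1/\Lambda$ if and only if $X(k)/k\to\Lambda\in[0,\infty]$ as $k\to0$.

**Part (a).** Here $w(0)=J_c(0)>0$. So (11) gives $X(k)=(1+o(1))A(k)/J_c(0)$.

**Part (b): the criterion.** We have $K=(g(0)+o(1))X$ and $Q=(g(0)+o(1))A$. We must therefore show that $K/k$ converges if and only if $2Q/k^2$ does.

If $K/k\to\kappa$, then (13) gives $w/k\to a-\kappa$ and

$$2Q/k^2\to\kappa(a-\kappa).\tag{14}$$

Conversely, suppose $2Q/k^2\to\beta$. Put $y=K/k$ and $M=2k^{-2}\int_0^kK$. Both are bounded. By (13),

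$$Q+\tfrac12K^2=\int_0^k(w+K)\,dK=a\Big(kK-\int_0^kK\Big)+o(k^2).$$

Consequently,

$$(a-y)^2=a^2-\beta-aM+o(1),\qquad y\le a+o(1),\qquad kM'=2(y-M).\tag{15}$$

Suppose $\liminf M<M_0<\limsup M$ as $k\to0$. Along the set $\{M=M_0\}$, (15) gives

$$y\to y_0=a-\sqrt{a^2-\beta-aM_0}.$$

Arbitrarily near $0$, this set contains points with $M'\ge0$ and points with $M'\le0$. Hence $y_0=M_0$, which implies $M_0^2-aM_0+\beta=0$. This cannot hold for a whole interval of values $M_0$.

So $M$ converges, and by (15) so does $y$. By (14), its limit $\kappa$ is $\kappa_+$ or $\kappa_-$, with $\beta=d\,g(0)$. In particular these roots are real, and the edge slope is $-g(0)/\kappa$.

**Part (b): the choice of root.** Let $c>c^*$. By (12),

$$a-\kappa=\lim\frac{w_c}k\le\lim\frac{w_{c^*}}k\le\kappa_+(c^*)<\kappa_+(c).$$

So $a-\kappa=\kappa_-(c)$, and $\kappa=\kappa_+(c)$.

Now let $c=c^*$, and suppose $\kappa>a-\kappa$. Choose $\vartheta>1$ and $\delta,\varepsilon_0>0$ such that $K/\vartheta-w\ge\varepsilon_0k$ on $[0,\delta]$. Let $\gamma=\vartheta$ on $[0,\delta]$ and $\gamma=1$ on $(\delta,1]$.

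By (P), $w>0$ a.e. on $\{q>0\}$, and $1_{\{w>0\}}(q/w)\,dk\le d\mu$. Apply $2\sqrt{qp|p'|}\le\gamma w|p'|+pq/(\gamma w)$ where $w>0$, and then Fubini's theorem. The numerator in (7) is at most

$$\int_0^1|p'(k)|\Big(f(k)+\gamma(k)w(k)+\int_0^k\frac{d\mu}\gamma\Big)dk.$$

By (13), the bracket equals $ck-(\vartheta-1)(K/\vartheta-w)$ on $[0,\delta]$. On $(\delta,1]$ it equals $ck-(1-1/\vartheta)K(\delta)$. So it is at most $(c-\varepsilon)k$ on $[0,1]$, for some $\varepsilon>0$. This gives $c^*\le c-\varepsilon$, a contradiction. Hence $\kappa=\kappa_-$.

**Part (c).** Suppose $w(k_0)=0$ with $0<k_0<1$. Then $w(k)\le C(k-k_0)$ for $k>k_0$, and (P) makes $\mu$ infinite. Thus $w>0$ on $(0,1)$, and

$$w'=c-f'-Dg/w,\qquad\varphi'=-(w/D)(\varphi).\tag{16}$$

Near $0$, the function $Y=w/\tilde D$ satisfies

$$\tilde DY'=c-f'-\frac{Dg}{\tilde DY}-\tilde D'Y.$$

Along $\{Y=Y_0\}$, the right side tends to $a-g(0)/Y_0-\tilde D'(0)Y_0$. This vanishes for at most two values $Y_0>0$. The crossing argument used for $M$ shows that $Y$ converges in $[0,\infty]$. So $\varphi'$ has a limit. By the mean value theorem, that limit is the edge slope.

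Conversely, let $c>c^*$ and suppose $\varphi'$ has a limit. By (b), the limit is finite and nonzero, so $w/D\to r\in(0,\infty)$. By (16), $w$ is $C^1$ up to $0$. Take $\tilde D=w/r$. ∎

## 6. Proof of Theorem 3

We slide waves of slightly different speeds towards the boundary. The comparison estimate is in the style of Kruzhkov and of [12, 13], and we prove it directly from (8).

### 6.1 Barriers

A *barrier* consists of:

- a level $\theta\in(0,1]$ and a smooth function $\tilde g>0$ on $[0,\theta]$;
- an affine function $\tau(t)$ of slope $\sigma$, bounded on an open interval $I\subset(0,\infty)$;
- a smooth nondecreasing function $H$ on $\mathbb R$, with $H'$ compactly supported.

Let $\tilde J$ solve (P) on $[0,\theta]$ with data $\tilde\Phi=\Phi-\sigma k$ and $\tilde q=D\tilde g$. Put

$$\tilde X(k)=\int_0^k\frac{-d\tilde J}{\tilde g},\qquad z=x+\tilde X(k)-\tau(t).$$

The function $\tilde X$ is bounded on $[0,\theta]$.

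Fix a smooth $\zeta_0>0$ equal to $1$ on $[-1,0]$ and to $e^x$ for $x\le-2$. We use two types of barrier.

- *Upper:* $\theta=1$, $\tilde g\ge g$, $\tau>0$, and $H=0$ on $(-\infty,0]$. Set $\ell=0$ and $\zeta=1$.
- *Lower:* $\theta<1$, $\tilde g\le g-m$ for some $m\ge0$, $\tau<0$, $H=0$ on $[0,\infty)$, and $H(-\infty)=-1$. Set $\ell=\theta$ and $\zeta(x)=\zeta_0(\lambda x)$, where $0<\lambda\le1$.

For an entropy solution $u$, put $v=\min(u,\theta)$ and

$$E(t)=\int_{-\infty}^0\zeta(x)\int_\ell^vH(z)\,dk\,dx\ge0.$$

**Lemma 5.** Let $L=\max|\tilde g'|$. For an upper barrier, $E'\le LE$ in $\mathcal D'(I)$. For a lower barrier and any $\delta>0$,

$$E'\le(L-m+\delta)E+\delta\quad\text{in }\mathcal D'(I),$$

provided $\lambda$ is small. The bound on $\lambda$ does not depend on $u$, and it is unchanged by time translations of the barrier.

*Proof.* Take the approximations (9) for $(\tilde\Phi,\tilde q)$. Put

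$$D_n=q_n/\tilde g,\qquad X_n=\int_0^kD_n/w_n,\qquad z_n=x+X_n(k)-\tau(t).$$

Then $X_n\to\tilde X$ uniformly. Define $E_n$ using $z_n$. Below, $H,H',H''$ are evaluated at $z_n$. In the lower case, take $\lambda$ so small that $H=-1$ for $x\le-1/\lambda$ and all large $n$.

*The test function.* In the upper case, use $\Psi=\alpha(t)H$ in (8), where $0\le\alpha\in C_c^\infty(I)$.

In the lower case, use $\Psi=\alpha\zeta H\chi(k)$. Here $\chi$ is a smooth nonincreasing cutoff supported in $[0,\theta)$, and $\zeta$ is temporarily cut off near $-\infty$. Since $H\chi'\ge0$, this function is admissible, and the part of the dissipation containing $\chi'$ may be dropped.

Let $\chi\uparrow1_{[0,\theta)}$. The test function has compact support in $\Omega$, so we may replace the lower limit $0$ of the $k$-integrals by $\theta$. Then remove the cutoff from $\zeta$.

With $\hat b=B(v)_x=1_{\{u<\theta\}}b$, both cases give

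$$E_n'\le\int\Big\{\int_\ell^vH'\,d\tilde\Phi+\int_\ell^vH''D\,dk-(H'X_n')|_{k=v}\,\hat b^2\Big\}dx+\int\zeta\,1_{\{u<\theta\}}\,g(u)H|_{k=v}\,dx+\mathcal T,\tag{17}$$

where

$$\mathcal T=\int\big[\zeta'(\Phi(\theta)-\Phi(v))+\zeta''(A(\theta)-A(v))\big]dx.$$

In the upper case $\mathcal T=0$.

*Diffusion and convection.* Since $w_nX_n'=D_n$, completing the square gives

$$-X_n'\hat b^2\le2\sqrt{D_n}\,\hat b+w_n.$$

For smooth $h(k,x)$ we have

$$\partial_x\int_\ell^vh\sqrt D\,dk=h(v,x)\,\hat b+\int_\ell^vh_x\sqrt D\,dk.$$

When $h=h(k)$, this is the Sobolev chain rule for a Lipschitz function of $B(v)$. The countably many values that $B$ takes on intervals cause no difficulty, because $\hat b=0$ a.e. on each level set of $B(v)$. General $h$ follows by polynomial approximation.

Take $h=H'\sqrt{D_n}$. The function $\int_\ell^vh\sqrt D\,dk$ vanishes near $x=-\infty$. It also vanishes at $x=0$: by the trace condition in the upper case, and because $\tau<0$ in the lower case. Hence

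$$\int(H'\sqrt{D_n})|_{k=v}\,\hat b\,dx=-\int\!\!\int_\ell^vH''\sqrt{DD_n}\,dk\,dx.$$

Next, $dw_n=-\tilde g\,dX_n-d\Phi_n$. Differentiating $H'w_n$ in $k$ therefore gives

$$(H'w_n)|_{k=v}=(H'w_n)|_{k=\ell}+\int_\ell^v\big(H''D_n\,dk-H'\,d\Phi_n-\tilde g\,\partial_kH\,dk\big).$$

So the first integral in (17) is at most

$$\int\Big\{-\int_\ell^v\tilde g\,\partial_kH\,dk+(H'w_n)|_{k=\ell}+\int_\ell^vH'\,d(\tilde\Phi-\Phi_n)+\int_\ell^vH''\big(\sqrt D-\sqrt{D_n}\big)^2dk\Big\}dx.$$

All these terms are supported in a fixed bounded $x$-interval on which $\zeta=1$. The last three tend to zero uniformly:

- The second is zero in the upper case. It is $O(1/n)$ in the lower case.
- The third is $O(\|\tilde\Phi-\Phi_n\|_\infty)$, because $k\mapsto H'(z_n)$ has total variation at most $\|H''\|_{L^1}$.
- The fourth is $O(\|\sqrt D-\sqrt{D_n}\|_{L^2}^2)$.

*The source.* What remains is $\int\zeta S\,dx$, where integration by parts gives

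$$S=\big(1_{\{u<\theta\}}g(u)-\tilde g(v)\big)H|_{k=v}+\tilde g(\ell)H|_{k=\ell}+\int_\ell^v\tilde g'H\,dk.$$

In the upper case, the first term is nonpositive and the second is zero. So $S\le L\int_0^vH\,dk$.

In the lower case, $S=0$ if $u\ge\theta$. If $u<\theta$, the second term is nonpositive. The first is at most $-m\int_u^\theta|H|\,dk$, because $|H|$ is nonincreasing in $k$ and $\theta-u\le1$. So $S\le(L-m)\int_\ell^vH\,dk$.

Letting $n\to\infty$ proves the upper case. In the lower case it gives $E'\le(L-m)E+\mathcal T$.

*The weight.* We have $|\zeta'|+|\zeta''|\le C\lambda\zeta$ and $\int\zeta\le C/\lambda$. For any $\delta'>0$, continuity of $\Phi$ and $A$ gives

$$|\Phi(\theta)-\Phi(v)|+|A(\theta)-A(v)|\le\delta'+C_{\delta'}(\theta-v).$$

For $x\le-1/\lambda$ we have $\theta-v=\int_\ell^vH\,dk$. Hence $\mathcal T\le C^2\delta'+CC_{\delta'}\lambda E$. Choose $\delta'$ small, and then $\lambda$ small. ∎

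### 6.2 Sliding

Fix $R>0$ and $\varepsilon\in(0,1)$. All time thresholds below are independent of $u$.

**Upper bound.** Take an upper barrier with $g<\tilde g<g+\varepsilon$, with $H>0$ on $(0,\infty)$, and with $\tau=\varepsilon(t_1-t)$ on $I=(0,t_1)$. Write $X^+$ for its function $\tilde X$.

If $\varepsilon t_1>X^+(1)$, then $E=0$ for small $t$. By Lemma 5, $E=0$ a.e. on $I$. We use this on $(t_1-1,t_1)$ for all large integers $t_1$. For a.e. large $t$ and a.e. $(x,k)$, we obtain

$$k<u(x,t)\ \Longrightarrow\ X^+(k)-\varepsilon\le-x.\tag{18}$$

**Lower bound.** Put $\theta=1-\varepsilon$ and $m_0=\frac12\min_{[0,\theta]}g$. Choose $H$ equal to $-1$ on $(-\infty,-\varepsilon]$. We use two lower barriers with the same $\theta$, $H$ and $\zeta$.

- The first has $\tilde g\equiv m_0$, $m=m_0$ and $\tau\equiv-1$ on $(0,\infty)$. Write $X^0$ and $E_0$ for its functions.
- The second has $\max(0,g-\varepsilon)<\tilde g\le g$, $m=0$ and $\tau=\varepsilon(t-t_1)$ on $I=(t_1-N-1,t_1)$. Here $N$ is fixed with $\varepsilon N\ge X^0(\theta)+1$. Write $X^-$ and $E_-$ for its functions.

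Let $0<\delta\le m_0/2$. Choose $\lambda\le1/R$ so small that Lemma 5 applies to both barriers. For the first,

$$E_0'\le-\tfrac{m_0}2E_0+\delta,\qquad E_0\le\int\zeta.$$

So $E_0\le3\delta/m_0$ for a.e. large $t$.

For $t\in(t_1-N-1,t_1-N)$, the argument $z$ of the second barrier is at least that of the first. Hence $E_-\le E_0$ there. For large $t_1$, Lemma 5 and Gronwall's inequality give $E_-\le C_\varepsilon\delta$ a.e. on $I$. The constant $C_\varepsilon$ is independent of $\delta$, $\lambda$, $t_1$ and $u$.

On $(t_1-1,t_1)$ we have $\tau>-\varepsilon$. Therefore, for a.e. large $t$,

$$\big|\{(x,k):-R<x<0,\ u(x,t)<k<\theta,\ X^-(k)+2\varepsilon\le-x\}\big|\le C_\varepsilon\delta.\tag{19}$$

**Conclusion.** The $L^1$ distance between two functions is the area between their graphs. By (5), (18) and (19), for a.e. large $t$,

$$\|u(\cdot,t)-\varphi_c\|_{L^1(-R,0)}\le C_\varepsilon\delta+(R+3)\varepsilon+\int_0^1\min\big(R,|X^+-X_c|\big)dk+\int_0^\theta\min\big(R,|X^--X_c|\big)dk.$$

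For the second lower barrier, extend $\tilde J$ and $\tilde\Phi$ as constants to $[\theta,1]$, and extend $\tilde q$ by zero. This gives a solution of (P) on $[0,1]$.

As $\varepsilon\to0$, the data of this barrier and of the upper barrier converge to $(\Phi,q)$ in the norms of (6). As in Theorem 1(d), $X^\pm(k)\to X_c(k)$ for every $k<1$. Both integrals tend to zero by dominated convergence. Choosing first $\varepsilon$ and then $\delta$ proves the estimate in Theorem 3.

If $u$ is defined for all $t\in\mathbb R$, apply the estimate to its time translates. Since $T$ does not depend on the solution, $u=\varphi_c$ a.e.

### 6.3 The profile is an entropy solution

Put $h=w/\sqrt D$ on $\{D>0\}$, and $h=0$ elsewhere. By (11), $h\,dX=\sqrt D\,dk$ and $h^2\,dX\le w\,dk$. By (10), $b=B(\varphi_c)'=-h(\varphi_c)$ belongs to $L^2$, and $B(\varphi_c)(0^-)=0$.

The $\Psi_t$ term in (8) integrates to zero. For fixed $t$, put $P(k)=\Psi(k,-X(k),t)$. This function is continuous and of bounded variation, with $P(0)=0$ and $dP=\Psi_k\,dk-\Psi_x\,dX$.

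Now use (10), (11) and Fubini's theorem, approximating $\Phi$ uniformly by smooth functions in the Stieltjes term. The $x$-integral of the remaining terms in (8) is at least

$$\int P\,d\Phi+\int w\Psi_x\,dX-\int P\,dJ-\int w\Psi_k\,dk=-\int_0^1(P\,dw+w\,dP)=-[Pw]_0^1=0.$$

This proves (8) for $\varphi_c$ and completes the proof of Theorem 3. ∎
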